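\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cs}[1]{\mathbf{C}^{#1}}
\newcommand{\Cc}[1]{\mathbf{C}_c^{#1}}
\newcommand{\Ls}[1]{\mathbf{L}^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of the Well Posedness of\\
  Non Local Conservation Laws in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

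\maketitle

\begin{abstract}
  \noindent We give a short, self contained proof of the theorem of
  Colombo and Rossi on systems of non local conservation laws in a
  bounded domain. It rests on one inequality: cutting a function off
  near the boundary increases its total variation by at most a
  constant times the mass removed. The estimate on the dependence on
  time is false in its original form, and we prove a corrected one.

  \medskip

  \noindent\textit{2020~Mathematics Subject Classification:} 35L65,
  35L04, 35Q49
\end{abstract}

\section{Introduction}
\label{sec:Intro}

Conservation laws whose velocity depends on averages of the unknown
describe, for instance, pedestrians, see~\cite{CGL}, and supply
chains, see~\cite{CHM}. For their initial boundary value problem in
one space dimension, see~\cite{DG, KPS}. In a bounded domain
$\Omega \subset \R^N$, Colombo and Rossi~\cite{CR} established the
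well posedness of the system
\begin{equation}
  \label{eq:1}
  \left\{
    \begin{array}{l@{\qquad}l}
      \partial_t \rho^i
      + \dv \left[\rho^i \, V^i
      \bigl(t,x,(\mathcal{J}^i \rho (t)) (x)\bigr)\right] = 0
      & (t,x) \in I \times \Omega\,, \quad i = 1, \ldots, n
      \\
      \rho (t,\xi) = 0
      & (t,\xi) \in I \times \partial\Omega
      \\
      \rho (0,x) = \rho_o (x)
      & x \in \Omega \,,
    \end{array}
  \right.
\end{equation}
where $I$ is a time interval and the $\mathcal{J}^i$ are non local
operators. Mass may leave $\Omega$, but none enters.

Following~\cite{CHM}, the proof in~\cite{CR} freezes the non local
terms and solves the resulting linear equation along
characteristics. It then differentiates the solution with respect to
$x$, to bound the total variation, and with respect to a parameter
interpolating between two velocities, to get stability. A fixed point
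is found on a short time interval and is continued step by step.
See~\cite{CR2} for a later use of this approach. The difficulty lies
in the characteristics that graze $\partial\Omega$. They create jumps
even from smooth, compactly supported data, a case that the
regularisation in~\cite{CR} does not cover, see
Example~\ref{ex:shadow}. In kinetic theory, $\BV$ bounds in spite of
grazing are obtained in~\cite{GKTT} through a cut-off around these
characteristics. For the continuity equation, under further
assumptions on the drift, see~\cite{EIKM}.

Below we keep the representation formula and the fixed point map
of~\cite{CR}, but we never differentiate the solution. We transport a
smooth density for a short time, cut it off near $\partial\Omega$, and
repeat. The approximate solutions are smooth enough and compactly
supported, so that no boundary term arises. The cut-off increases
neither $\Ls1$ distances nor the norm
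$\norm{\nabla f}_{\Ls1} + c \norm{f}_{\Ls1}$, for a suitable
$c = c (\Omega)$. Hence, the usual estimates for the Cauchy problem
carry over. A single resulting inequality yields existence on the
whole time interval, uniqueness and all the Lipschitz estimates. We
also prove the uniqueness for the linear problem, which is used
in~\cite{CR} without proof.

The ingredients have classical origins. The cut-off inequality is a
smooth variant of the trace inequality with constant one of Anzellotti
and Giaquinta~\cite{AG}, see also~\cite{Sabina}. Imposing a Dirichlet
condition by repeated restrictions is an instance of Trotter's product
formula, see~\cite{Kato}. That grazing characteristics are negligible
goes back to Bardos~\cite{Bardos}. What we add is the use of the first
idea to control the total variation in the second.

Two assertions in~\cite[Theorem~2.2]{CR} cannot be proved as they
stand. The estimate in its item~(3) is false, and for $I = \R_+$ the
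boundedness in its item~(1) holds only locally in time. We give
counterexamples and prove corrected statements. The rest of the
theorem is proved in full, with its explicit constants. Our comments
and numbering refer to the arXiv version of~\cite{CR}.

\medskip

Section~\ref{sec:MR} states the result, Section~\ref{sec:EX} contains
the examples and Section~\ref{sec:TD} the proofs.

\section{Main Result}
\label{sec:MR}

Let $N,n,m \geq 1$ and let $I$ be $[0,T]$ or
$\R_+ = \left[0,+\infty\right[$. Velocities and gradients of scalar
functions are measured in the Euclidean norm. The norm of any other
array is the sum of the absolute values of its entries, so that
$\abs{\dv u} \leq \abs{\nabla u}$ and
$\abs{\nabla \dv u} \leq \abs{\nabla^2 u}$. These norms are left
unspecified in~\cite{CR}, and a choice of this kind is necessary, see
Example~\ref{ex:growth}. We write $\norm{\cdot}_p$ for the $\Ls{p}$
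norm in the variables other than time and set
$\norm{W}_{\Cs{k}} = \sum_{l=0}^k \norm{\nabla^l W}_\infty$. The total
variation is taken in the open set $\Omega$. For
$\rho = (\rho^1, \ldots, \rho^n)$ and $V = (V^1, \ldots, V^n)$,
\[
  \norm{\rho}_1 = \sum_i \|\rho^i\|_1 \,, \quad
  \tv (\rho) = \sum_i \tv (\rho^i) \,, \quad
  \norm{\rho}_\infty = \max_i \|\rho^i\|_\infty \,, \quad
  \norm{V}_{\Cs1} = \max_i \|V^i\|_{\Cs1} \,.
\]
The assumptions are those of~\cite{CR}:
\begin{description}
\item[($\boldsymbol\Omega$)] $\Omega$ is a non empty, bounded,
  connected open subset of $\R^N$ of class $\Cs2$.

\item[(V)] Each $V^i \colon I \times \Omega \times \R^m \to \R^N$ is
  continuous and of class $\Cs2$ in $(x,A) \in \Omega \times \R^m$.
  For a constant $\mathcal{V} > 0$,
  $\norm{V^i (t)}_{\Cs2} \leq \mathcal{V}$ for all $t$ and $i$.

\item[(J)] Each $\mathcal{J}^i$ maps $\Ls1 (\Omega;\R^n)$ into
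  $\Cs2 (\Omega;\R^m)$. There are $K>0$ and a non decreasing
  $\mathcal{K} \colon \R_+ \to \R_+$ such that, for all $r$ and
  $\tilde r$,
  \begin{gather*}
    \|\mathcal{J}^i r\|_\infty \leq K \norm{r}_1 , \qquad
    \|\nabla \mathcal{J}^i r\|_\infty \leq K \norm{r}_1 , \qquad
    \|\nabla^2 \mathcal{J}^i r\|_\infty
    \leq \mathcal{K} (\norm{r}_1) \norm{r}_1 ,
    \\
    \|\mathcal{J}^i r - \mathcal{J}^i \tilde r\|_\infty
    \leq K \norm{r - \tilde r}_1 , \qquad
    \|\nabla (\mathcal{J}^i r - \mathcal{J}^i \tilde r)\|_\infty
    \leq \mathcal{K} (\norm{r}_1) \norm{r - \tilde r}_1 .
  \end{gather*}
\end{description}

\noindent Solutions are defined through the linear problem
\begin{equation}
  \label{eq:lin}
  \partial_t r + \dv (r \, u) = 0 \ \mbox{ in } I \times \Omega\,,
  \qquad
  r = 0 \ \mbox{ on } I \times \partial\Omega \,,
  \qquad
  r (0) = r_o \,.
\end{equation}
Call \emph{boundary entropy} a map $H \in \Cs2 (\R^2;\R)$ that is
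convex in its first argument and satisfies
$H (k,k) = \partial_1 H (k,k) = 0$ for all $k$. In particular,
$H \geq 0$.

\begin{definition}
  \label{def:RE}
  A map $r$, essentially bounded on $[0,t] \times \Omega$ for all
  $t \in I$, is a \emph{regular entropy solution (RE--solution)}
  to~\eqref{eq:lin} if, for all boundary entropies $H$, all $k \in \R$
  and all $\varphi \in \Cc1 (I \times \R^N; \R_+)$,
  \begin{equation}
    \label{eq:RE}
    \begin{aligned}
      & \int_I \int_\Omega
      \Bigl[ H (r,k) \bigl(\partial_t \varphi + \dv (\varphi \, u)\bigr)
      - r \, \partial_1 H (r,k) \, \varphi \dv u \Bigr] \dd x \dd t
      \\
      & \quad + \int_\Omega H (r_o,k) \, \varphi (0,x) \dd x
      + \sup_{I \times \Omega} \abs{u} \; H (0,k)
      \int_I \int_{\partial\Omega} \varphi \dd \xi \dd t \geq 0 \,.
    \end{aligned}
  \end{equation}
\end{definition}

\noindent This is~\cite[Definition~4.2]{CR}, see also~\cite{Otto,
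  Rossi, Vovelle}, with the entropy flux written explicitly. Indeed,
the conditions in~\cite[Definition~4.1]{CR} force it to equal
$H \, u$, whose regularity in $t$ can only be that of $u$. By density,
test functions defined on $\R \times \R^N$ give the same notion.

\begin{definition}
  \label{def:sol}
  A \emph{solution} to~\eqref{eq:1} is a map
  $\rho \in \Cs0 (I; \Ls1 (\Omega;\R^n))$ such that each $\rho^i$ is
  an RE--solution to~\eqref{eq:lin} with datum $\rho_o^i$ and velocity
  $u^i (t,x) = V^i \bigl(t,x,(\mathcal{J}^i \rho (t)) (x)\bigr)$.
\end{definition}

\begin{theorem}
  \label{thm:main}
  Assume~$\boldsymbol{(\Omega)}$, \emph{\textbf{(V)}}
  and~\emph{\textbf{(J)}}. There is a constant $C_\Omega$, depending
  only on $\Omega$, with the following properties. Let
  $\rho_o \in (\Ls\infty \cap \BV) (\Omega;\R^n)$ and
  $R \geq \norm{\rho_o}_1$, and set
  \begin{gather*}
    \Lambda = \mathcal{V} \, (1 + K R) \,, \qquad
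    \kappa = \mathcal{V} \left(K + K^2 R + \mathcal{K} (R)\right) , \qquad
    M = \mathcal{V} + \kappa \, R \,,
    \\
    \mathcal{B} (t) = e^{\Lambda t}
    \bigl(\tv (\rho_o) + n \, C_\Omega \norm{\rho_o}_\infty + t \, R \, M\bigr) .
  \end{gather*}
  \begin{enumerate}[\bfseries(1)]
  \item Problem~\eqref{eq:1} has exactly one solution $\rho$ on $I$.

  \item For all $t \in I$,
    \[
      \norm{\rho (t)}_1 \leq \norm{\rho_o}_1 , \qquad
      \norm{\rho (t)}_\infty \leq e^{\Lambda t} \norm{\rho_o}_\infty , \qquad
      \tv \left(\rho (t)\right) \leq \mathcal{B} (t) \,.
    \]

  \item For all $s \leq t$ in $I$,
    \[
      \norm{\rho (t) - \rho (s)}_1
      \leq \Lambda
      \bigl(\tv (\rho (s)) + n \, C_\Omega \norm{\rho (s)}_\infty\bigr) (t-s)
      \leq 2 \, \Lambda \, \mathcal{B} (t) \, (t-s) \,.
    \]

  \item If $\tilde\rho$ is the solution with datum
    $\tilde\rho_o \in (\Ls\infty \cap \BV) (\Omega;\R^n)$, where
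    $\norm{\tilde\rho_o}_1 \leq R$, then for all $t \in I$
    \[
      \norm{\rho (t) - \tilde\rho (t)}_1
      \leq e^{\kappa \, t \, \mathcal{B} (t)} \norm{\rho_o - \tilde\rho_o}_1 .
    \]

  \item If $\tilde\rho$ is the solution with datum $\rho_o$ and with
    $V$ replaced by a map $\tilde V$ satisfying~\emph{\textbf{(V)}}
    with the same $\mathcal{V}$, then for all $t \in I$
    \[
      \norm{\rho (t) - \tilde\rho (t)}_1
      \leq (1 + K R) \, \mathcal{B} (t) \, e^{\kappa \, t \, \mathcal{B} (t)}
      \int_0^t \|V (s) - \tilde V (s)\|_{\Cs1} \dd s \,.
    \]

  \item If $\rho_o^i \geq 0$ a.e., then $\rho^i (t) \geq 0$ a.e., for
    all $t \in I$.
  \end{enumerate}
\end{theorem}

\noindent The items are numbered as in~\cite[Theorem~2.2]{CR}. With
$R = \norm{\rho_o}_1$, item~(2) gives the three bounds stated there,
with $t \, R \, M$ in place of $n \, t \, R \, M$. Item~(3) replaces
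the estimate
\begin{equation}
  \label{eq:false}
  \norm{\rho (t) - \rho (s)}_1
  \leq \tv \bigl(\rho (\max\{t,s\})\bigr) \abs{t-s} ,
\end{equation}
which Example~\ref{ex:time} disproves. Thus, \eqref{eq:false} becomes
true once the total variation is replaced by $2\Lambda$ times its
\emph{a priori} bound.

\section{The Role of the Boundary}
\label{sec:EX}

The examples below are not used in the proofs. In all of them $n=1$
and $\mathcal{J} \equiv 0$, and the solution is read
off formula~\eqref{eq:formula}.

\begin{example}
  \label{ex:time}
  Take any $\Omega$, $\rho_o \equiv 1$ and $V \equiv a \, e_1$ with
  $a > 0$. At time $t = \diam (\Omega) / a$ the domain is empty, so
  that
  \[
    \norm{\rho (t) - \rho (0)}_1 = \abs{\Omega}
    \qquad \mbox{while} \qquad
    \tv (\rho (0)) = \tv (\rho (t)) = \norm{\rho (t)}_\infty = 0 \,.
  \]
  Hence, \eqref{eq:false} fails, even with any constant in front. The
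  $\Ls\infty$ term in~(3) cannot be dropped and the norms cannot be
  evaluated at the later time. Letting $a \to +\infty$ shows that a
  factor growing with the speed is also needed.
\end{example}

\begin{example}
  \label{ex:growth}
  As in~\cite[Remark~4.5]{CR}, let $\Omega$ be the unit ball and
  $V = -x$. If $\rho_o \equiv 1$, then $\rho (t)$ equals $e^{Nt}$ for
  $\abs{x} < e^{-t}$ and vanishes elsewhere. Thus, $\rho$ is unbounded
  on $\R_+ \times \Omega$. Moreover, with the operator norm on
  matrices one could take $\mathcal{V} = 2$ and $K$ arbitrarily small,
  and the $\Ls\infty$ bound in~(2) would fail for $N \geq 3$.
\end{example}

\begin{example}
  \label{ex:shadow}
  Let $\Omega = \{x \in \R^2 \colon 1 < \abs{x} < 8\}$ and
  $V \equiv e_1$. The characteristic function of
  $[-7,-2] \times [-2,2]$ has total variation $18$. At time $9$ it has
  evolved into that of
  $\{2 \leq x_1 \leq 7, \ 1 < \abs{x_2} \leq 2\}$, which has total
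  variation $24$. A fine mollification of this datum is smooth and
  compactly supported, yet the corresponding solution develops jumps
  along $x_2 = \pm 1$ and, by lower semicontinuity, its total
  variation exceeds $18$. So the regularised solutions in the proof
  of~\cite[Lemma~4.4]{CR} need not be of class $\Cs1$, and their
  pointwise gradient does not control their total variation.
\end{example}

\section{Proofs Related to Section~\ref{sec:MR}}
\label{sec:TD}

It suffices to consider $I = [0,T]$. Indeed, no constant depends on
$T$, and the uniqueness proof in Lemma~\ref{lem:formula} uses neither
the last term in~\eqref{eq:RE} nor test functions that are non zero at
$t=T$. Throughout, $\boldsymbol{(\Omega)}$ holds. We first
study~\eqref{eq:lin} under the assumption
\begin{description}
\item[(u)] $u \colon I \times \Omega \to \R^N$ is continuous, of class
  $\Cs2$ in $x$, and $\sup_{t \in I} \norm{u (t)}_{\Cs2} < +\infty$.
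\end{description}
By the Ascoli--Arzel\`a Theorem, $t \mapsto u (t)$ is then continuous
with values in $\Cs1 (\overline\Omega)$. Extend it, by reflection and
truncation, to a compactly supported field in
$\Cs0 (I; \Cs1 (\R^N;\R^N))$. Its flow $X$ and the Jacobian $J$ are
given by
\[
  \partial_t X (t,y) = u \bigl(t, X (t,y)\bigr) , \quad X (0,y) = y \,,
  \qquad
  J (t,y) = \det \nabla_y X (t,y)
  = \exp \int_0^t \dv u \bigl(s, X (s,y)\bigr) \dd s \,,
\]
and $(t,y) \mapsto (t, X (t,y))$ is a $\Cs1$ diffeomorphism of
$I \times \R^N$. Introduce the exit time
$\tau (y) = \inf \{t \in I \colon X (t,y) \notin \Omega\}$, with
$\inf \emptyset = +\infty$. Define $r$ as in~\cite[Lemma~4.3]{CR}, by
\begin{equation}
  \label{eq:formula}
  r \bigl(t, X (t,y)\bigr) \, J (t,y) =
  \begin{cases}
    r_o (y) & \mbox{if } t < \tau (y) \,,
    \\
    0 & \mbox{otherwise.}
  \end{cases}
\end{equation}
This map does not depend on the extension of $u$.

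\begin{lemma}
  \label{lem:formula}
  Let~\emph{\textbf{(u)}} hold and $r_o \in \Ls\infty (\Omega;\R)$.
  Then, \eqref{eq:formula} is the unique RE--solution
  to~\eqref{eq:lin}.
\end{lemma}

\begin{proof}
  Let $\nu$ be the outer unit normal and $Y (t,\cdot)$ the inverse of
  $X (t,\cdot)$. Since $\partial_t Y = - \nabla_x Y \, u$, the
  restriction of $Y$ to the $N$--dimensional manifold
  $\Sigma = \left]0,T\right[ \times \partial\Omega$ has Jacobian
  $\abs{u \cdot \nu} / J (t,Y)$. By the area
  formula~\cite[Section~3.3]{EG}, the integral over $\Sigma$ of a
  Borel function $F \geq 0$ times this Jacobian equals
  $\int_{\R^N} \sum_{p \in \Sigma \colon Y (p) = y} F (p) \dd y$.
  Hence, for all Borel $\varphi \geq 0$,
  \begin{equation}
    \label{eq:area}
    \int_{\R^N} \;
    \sum_{t \in ]0,T[ \,\colon X (t,y) \in \partial\Omega}
    J (t,y) \, \varphi \bigl(t, X (t,y)\bigr) \dd y
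    = \int_0^T \int_{\partial\Omega} \abs{u \cdot \nu} \varphi \dd \xi \dd t \,.
  \end{equation}
  Choose first $\varphi \equiv 1$ and then the characteristic function
  of $\{u \cdot \nu = 0\}$. We find that, for a.e.~$y$, the curve
  $X (\cdot,y)$ starts off $\partial\Omega$ and meets $\partial\Omega$
  at finitely many times in $\left]0,T\right[$, always
  transversally. We consider only such $y$.

  For any bounded $r$, extended by zero outside $\Omega$, and any test
  function $\varphi$, set $z (t,y) = r (t, X (t,y))$,
  $\psi (t,y) = \varphi (t, X (t,y))$ and
  $E_y = \{t \in I \colon X (t,y) \in \Omega\}$. Note that $\psi$
  ranges over all of $\Cc1 (I \times \R^N;\R_+)$. The first integral
  in~\eqref{eq:RE} equals
  \begin{equation}
    \label{eq:lagr}
    \int_{\R^N} \int_{E_y}
    \bigl[ H (z,k) \, \partial_t (J \psi)
    - z \, \partial_1 H (z,k) \, \psi \, \partial_t J \bigr] \dd t \dd y \,.
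  \end{equation}

  \smallskip\noindent\textbf{Existence.} Let $r$ be given
  by~\eqref{eq:formula}. On each of the finitely many intervals that
  compose $E_y$, the product $z J$ is constant, so that the integrand
  in~\eqref{eq:lagr} is $\partial_t [H (z,k) \, J \psi]$. Right
  endpoints give non negative contributions. The left endpoint $t=0$
  occurs for $y \in \Omega$ and cancels the second integral
  in~\eqref{eq:RE}. At any other left endpoint
  $X (t,y) \in \partial\Omega$ and $z = 0$ on the whole interval, so
  that the contribution is $- H (0,k) \, J \psi$. By~\eqref{eq:area},
  the last term in~\eqref{eq:RE} compensates for all of these.

  \smallskip\noindent\textbf{Uniqueness.} Let $r$ be an RE--solution
  and set $g = z J$. Use the entropies
  $\sqrt{(z-k)^2 + \varepsilon^2} - \varepsilon$ and let
  $\varepsilon \to 0$, to get~\eqref{eq:RE} for
  $H (z,k) = \abs{z-k}$.

  Take first $k = \pm \bar k$, with $\bar k$ larger than the suprema
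  of $\abs{r}$ and $\abs{r_o}$, and $\psi$ supported in the relatively
  open set
  $D = \{(t,y) \in \left[0,T\right[ \times \Omega \colon t < \tau
  (y)\}$. The terms containing $k$ cancel, and the two inequalities
  give $\iint (g - r_o) \, \partial_t \psi \dd t \dd y = 0$. The
  choice $\psi (t,y) = \int_t^T \chi (s,y) \dd s$ is admissible for
  every $\chi \in \Cc1 (D;\R_+)$. Hence, $g = r_o$ a.e.~in $D$.

  Take now $k = 0$, so that the boundary term vanishes. We get
  $\iint \abs{g} \, \partial_t \psi \dd t \dd y \geq 0$ for all
  $\psi \in \Cc1 (\left]0,T\right[ \times \R^N;\R_+)$. Thus, for
  a.e.~$y$, $\abs{g (\cdot,y)}$ coincides a.e.~with a non increasing
  function. If $\tau (y) < T$, then either $y \notin \overline\Omega$
  or the curve crosses $\partial\Omega$ transversally at time
  $\tau (y)$. In both cases it lies outside $\Omega$, where $g = 0$,
  during an interval starting at $\tau (y)$. Therefore, $g = 0$ for
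  a.e.~$t > \tau (y)$, and~\eqref{eq:formula} holds a.e.
\end{proof}

We turn to the cut-off. The distance $d$ from $\partial\Omega$ is of
class $\Cs2$, with $\abs{\nabla d} = 1$, in a neighbourhood of
$\partial\Omega$ in $\overline\Omega$,
see~\cite[Lemma~14.16]{GT}. Fix a field
$b \in \Cs1 (\overline\Omega;\R^N)$ with $\abs{b} \leq 1$ and
$b = \nabla d$ near $\partial\Omega$, and define
\[
  c = 1 + \norm{\dv b}_\infty , \qquad
  C_\Omega = 2 \, c \abs{\Omega} , \qquad
  \norm{f}_* = \norm{\nabla f}_1 + c \norm{f}_1 .
\]
Fix a smooth non decreasing $\Theta$ with $\Theta = 0$ on
$\left]-\infty,1\right]$ and $\Theta = 1$ on
$\left[2,+\infty\right[$. For small $\delta > 0$, let
$\theta = \Theta (d/\delta)$ in $\Omega$ and $\theta = 0$ elsewhere.

\begin{lemma}
  \label{lem:cut}
  We have $\norm{\nabla\theta}_1 \leq c \abs{\Omega}$ and
  $\norm{\theta f}_* \leq \norm{f}_*$ for all $f \in \Cc1 (\Omega;\R)$.
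\end{lemma}

\begin{proof}
  Since $\abs{\nabla\theta} = b \cdot \nabla\theta$, integrations by
  parts give
  $\norm{\nabla\theta}_1 = - \int_\Omega \theta \dv b \leq c
  \abs{\Omega}$ and
  \[
    \int_\Omega \abs{f} \abs{\nabla\theta}
    = \int_\Omega (1-\theta) \dv \left(\abs{f} b\right)
    \leq \int_\Omega (1-\theta) \left(\abs{\nabla f} + c \abs{f}\right) .
  \]
  Add $\int_\Omega \theta \left(\abs{\nabla f} + c \abs{f}\right)$ to
  both sides.
\end{proof}

\begin{lemma}
  \label{lem:est}
  Let $u$ and $\tilde u$ satisfy~\emph{\textbf{(u)}} and let
  $r_o, \tilde r_o \in (\Ls\infty \cap \BV) (\Omega;\R)$. Call $r$ and
  $\tilde r$ the corresponding maps~\eqref{eq:formula}. With
  $L_l = \sup_{t \in I} \norm{\nabla^l u (t)}_\infty$ for $l=1,2$, set
  \[
    B (t) = e^{L_1 t}
    \bigl(\tv (r_o) + C_\Omega \norm{r_o}_\infty + t \, L_2 \norm{r_o}_1\bigr) .
  \]
  Then, for all $s \leq t$ in $I$,
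  \begin{gather}
    \label{eq:bounds}
    \norm{r (t)}_1 \leq \norm{r_o}_1 , \qquad
    \norm{r (t)}_\infty \leq e^{L_1 t} \norm{r_o}_\infty , \qquad
    \tv (r (t)) \leq B (t) \,,
    \\
    \label{eq:stab}
    \norm{r (t) - \tilde r (t)}_1
    \leq \norm{r_o - \tilde r_o}_1
    + \int_0^t B (\sigma) \norm{(u - \tilde u) (\sigma)}_{\Cs1} \dd \sigma \,,
    \\
    \label{eq:time}
    \norm{r (t) - r (s)}_1
    \leq \bigl(\tv (r (s)) + C_\Omega \norm{r (s)}_\infty\bigr)
    \int_s^t \norm{u (\sigma)}_{\Cs1} \dd \sigma \,.
  \end{gather}
\end{lemma}

\begin{proof}
  The $\Ls1$ and $\Ls\infty$ bounds are immediate
  from~\eqref{eq:formula}.

  \smallskip\noindent\textbf{Approximation.} Choose $h > 0$ so that
  $h \abs{u} \leq \delta/2$ and $h \abs{\tilde u} \leq \delta/2$ in
  $I \times \Omega$, and let $t_j = j h$ for $j = 0, 1, \ldots$ Extend
  $r_o$ by zero, let $\omega$ be a standard mollifier of radius
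  $\delta/2$, and define $f$ by
  \begin{equation}
    \label{eq:f}
    f \bigl(t, X (t,y)\bigr) \, J (t,y)
    = (r_o * \omega) (y) \prod_{j \,\colon t_j \leq t}
    \theta \bigl(X (t_j,y)\bigr) .
  \end{equation}
  That is, $f (0) = \theta \, (r_o * \omega)$, $f$ solves
  $\partial_t f + \dv (f u) = 0$ on each
  $\left[t_j, t_{j+1}\right[$, and $f (t_j) = \theta \, f (t_j-)$ for
  $j \geq 1$. The support of $f (t_j)$ lies in $\{d \geq \delta\}$ and
  moves by at most $\delta/2$ in one step. Hence, by induction, on
  each step $f$ is a classical solution, of class $\Cs1$, supported in
  $\{x \in \Omega \colon d (x) \geq \delta/2\}$. Define $\tilde f$
  from $\tilde u$ and $\tilde r_o$ in the same way.

  If $\tau (y) \leq t$, the product in~\eqref{eq:f} vanishes, because
  at the last $t_j \leq \tau (y)$ the point $X (t_j,y)$ is outside
  $\Omega$ or within distance $\delta/2$ of $\partial\Omega$. If
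  $\tau (y) > t$, then $X ([0,t],y)$ is a compact subset of $\Omega$
  and the product equals $1$ for all small $\delta$. By dominated
  convergence, $f (t) \to r (t)$ in $\Ls1$ as $\delta \to 0$, for every
  $t$. Likewise, $\tilde f (t) \to \tilde r (t)$.

  \smallskip\noindent\textbf{Total variation.} Within a step,
  $\norm{f (t)}_1$ is constant and at most $\norm{r_o}_1$.
  Differentiating~\eqref{eq:f} in $y$ shows that, along the
  characteristics and in the integral sense,
  \[
    \frac{\mathrm{d}}{\mathrm{d} t} \left(J \, \nabla f\right)
    = - J \, (\nabla u)^{\top} \nabla f - J f \, \nabla \dv u \,.
  \]
  Integrate in $t$ and $y$ to get, for $t_j \leq t < t_{j+1}$,
  \[
    \norm{f (t)}_* \leq \norm{f (t_j)}_*
    + \int_{t_j}^t \bigl(L_1 \norm{f (\sigma)}_* + L_2 \norm{r_o}_1\bigr)
    \dd \sigma \,.
  \]
  By Lemma~\ref{lem:cut}, $\norm{f (t_j)}_* \leq \norm{f (t_j-)}_*$,
  so that this inequality also holds with $t_j$ replaced by $0$.
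  Moreover, since $d \geq \delta$ on the support of $\theta$,
  \[
    \norm{f (0)}_*
    \leq \int_\Omega \theta \abs{\nabla (r_o * \omega)}
    + \bigl(\norm{\nabla\theta}_1 + c \abs{\Omega}\bigr) \norm{r_o}_\infty
    \leq \tv (r_o) + C_\Omega \norm{r_o}_\infty .
  \]
  Gronwall's Lemma gives $\norm{f (t)}_* \leq B (t)$, and the lower
  semicontinuity of the total variation completes the proof
  of~\eqref{eq:bounds}.

  \smallskip\noindent\textbf{Stability.} Within a step,
  $w = f - \tilde f$ solves
  $\partial_t w + \dv (w \, \tilde u) = \dv \left(f \, (\tilde u -
    u)\right)$. Since $c \geq 1$, the right hand side has $\Ls1$ norm
  at most $\norm{f}_* \norm{u - \tilde u}_{\Cs1}$. Integrate along the
  characteristics of $\tilde u$:
  \[
    \norm{w (t)}_1 \leq \norm{w (t_j)}_1
    + \int_{t_j}^t B (\sigma) \norm{(u - \tilde u) (\sigma)}_{\Cs1} \dd \sigma \,.
  \]
  Multiplication by $\theta$ does not increase $\norm{w}_1$, and
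  $\norm{w (0)}_1 \leq \norm{r_o - \tilde r_o}_1$. Sum over the steps
  and let $\delta \to 0$ to get~\eqref{eq:stab}.

  \smallskip\noindent\textbf{Dependence on time.} On $[s,T]$, the map
  $r$ is given by~\eqref{eq:formula} with initial time $s$ and datum
  $r (s)$. The constant map $r (s)$ is given by the same formula with
  zero velocity. Apply~\eqref{eq:stab} to this pair, with the constant
  map in the first place, so that $L_1 = L_2 = 0$. This
  gives~\eqref{eq:time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\mathcal{X}$ be the set of those
  $r \in \Cs0 (I; \Ls1 (\Omega;\R^n))$ with $\norm{r (t)}_1 \leq R$
  for all $t$.

  \smallskip\noindent\textbf{The map $\mathcal{T}$.} For
  $r \in \mathcal{X}$, set
  $u^i (t,x) = V^i \bigl(t,x,(\mathcal{J}^i r (t)) (x)\bigr)$.
  By~\textbf{(V)}, \textbf{(J)} and the chain rule, $u^i$
  satisfies~\textbf{(u)}, with
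  \[
    \|u^i (t)\|_{\Cs1} \leq \Lambda \,, \qquad
    \|\nabla^2 u^i (t)\|_\infty
    \leq \mathcal{V} \left(1 + K R + K^2 R^2 + \mathcal{K} (R) \, R\right) = M \,.
  \]
  Let $(\mathcal{T} r)^i$ be the map~\eqref{eq:formula} with velocity
  $u^i$ and datum $\rho_o^i$. The $n$ corresponding functions $B$ in
  Lemma~\ref{lem:est} add up to at most $\mathcal{B}$.
  By~\eqref{eq:bounds} and~\eqref{eq:time}, $\mathcal{T} r$ satisfies
  the estimates in~(2) and~(3). In particular,
  $\mathcal{T} r \in \mathcal{X}$. By~\eqref{eq:formula}, it also
  satisfies~(6).

  By Lemma~\ref{lem:formula}, every fixed point of $\mathcal{T}$
  solves~\eqref{eq:1}. Conversely, the velocities of any solution
  $\rho$ satisfy~\textbf{(u)}. Hence, each $\rho^i$ is given
  by~\eqref{eq:formula} for a.e.~$t$ and, by continuity, for all
  $t$. Thus, $\rho \in \mathcal{X}$ and $\mathcal{T} \rho = \rho$.

  \smallskip\noindent\textbf{The main inequality.} Let $\tilde u^i$
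  and $\tilde{\mathcal{T}}$ be built in the same way from
  $\tilde r \in \mathcal{X}$, $\tilde V$ and $\tilde\rho_o$, with
  $\norm{\tilde\rho_o}_1 \leq R$. Write $a = \mathcal{J}^i r (t)$ and
  $\tilde a = \mathcal{J}^i \tilde r (t)$, and omit the arguments
  $(t,x)$. Then,
  $u^i - \tilde u^i = [V^i (a) - V^i (\tilde a)] + (V^i - \tilde V^i)
  (\tilde a)$, and the gradient of the term in square brackets is
  \[
    \nabla_x V^i (a) - \nabla_x V^i (\tilde a)
    + \bigl(\nabla_A V^i (a) - \nabla_A V^i (\tilde a)\bigr) \nabla a
    + \nabla_A V^i (\tilde a) \, \nabla (a - \tilde a) \,.
  \]
  Hence, \textbf{(V)} and~\textbf{(J)} give
  $\|u^i - \tilde u^i\|_{\Cs1} \leq \kappa \norm{r - \tilde r}_1 + (1 +
  K R) \, \|V - \tilde V\|_{\Cs1}$ at each time. Insert this
  in~\eqref{eq:stab} and sum over $i$:
  \begin{equation}
    \label{eq:main}
    \begin{aligned}
      \|(\mathcal{T} r - \tilde{\mathcal{T}} \tilde r) (t)\|_1
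      \leq {} & \norm{\rho_o - \tilde\rho_o}_1
      + \kappa \, \mathcal{B} (t) \int_0^t \norm{(r - \tilde r) (s)}_1 \dd s
      \\
      & + (1 + K R) \, \mathcal{B} (t)
      \int_0^t \|(V - \tilde V) (s)\|_{\Cs1} \dd s \,.
    \end{aligned}
  \end{equation}

  \smallskip\noindent\textbf{Conclusion.} Take $\tilde V = V$ and
  $\tilde\rho_o = \rho_o$. By~\eqref{eq:main}, $\mathcal{T}$ is a
  contraction with constant $1/2$ for the Bielecki distance
  $\sup_{t \in I} e^{-2 \kappa \mathcal{B} (T) t} \norm{(r - \tilde r)
    (t)}_1$, for which $\mathcal{X}$ is complete. This proves~(1), and
  hence also~(2), (3) and~(6). Finally, choose $r = \rho$ and
  $\tilde r = \tilde\rho$ in~\eqref{eq:main}. Since $\mathcal{B}$ is
  non decreasing, Gronwall's Lemma yields
  \[
    \norm{\rho (t) - \tilde\rho (t)}_1
    \leq e^{\kappa \, t \, \mathcal{B} (t)}
    \left(\norm{\rho_o - \tilde\rho_o}_1
      + (1 + K R) \, \mathcal{B} (t)
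      \int_0^t \|(V - \tilde V) (s)\|_{\Cs1} \dd s\right) ,
  \]
  which contains both~(4) and~(5).
\end{proof}

\end{document}
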